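\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tabularx}
\usepackage[margin=28mm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathbb T}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\cofM}{\mathrm{cof}(\mathcal M)}
\newcommand{\nonN}{\mathrm{non}(\mathcal N)}
\newcommand{\covN}{\mathrm{cov}(\mathcal N)}
\newcommand{\FCAp}{\mathit{FCA}(\mathit{part})}
\newcommand{\FCA}{\mathit{FCA}}
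\newcommand{\NML}{\mathit{NML}}
\newcommand{\Dcoh}{\Diamond^{\mathrm{Cohen}}}
\newcommand{\pos}[1]{\lVert #1\rVert}
\newcommand{\cat}{{}^\frown}

\title{Fully capturing construction schemes without Jensen's diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cruz Chapital, Guzm\'an and Todor\v cevi\'c proved that $\Diamond$ implies the capturing axiom $\FCAp$. We obtain this axiom from a non-meager ladder system, and therefore from $\Diamond(\nonM)$ and from $\clubsuit+\cofM=\omega_1$. In Cicho\'n's diagram, $\nonM$ is the least entry whose diamond suffices. We also show that a single Cohen real forces $\FCAp$. Both results rest on a theorem of $ZFC$: the axiom $\FCAp$ is equivalent to $\FCA$, and even to a weakening of $\FCA$ in which the positions of the captured points are ignored.
\end{abstract}

\maketitle

\section{Introduction}

A structure of size $\omega_1$ can often be assembled from finite pieces, provided that the pieces overlap in a sufficiently orderly way. The construction schemes of Stevo Todor\v cevi\'c \cite{T} supply such an arrangement in $ZFC$. To reach objects like Suslin trees, entangled sets or $S$-spaces, one asks in addition that the scheme \emph{capture}: every uncountable set should contain points which sit at the same position in the different pieces of one amalgamation. The strongest of the resulting axioms is $\FCAp$. To our knowledge, it has been established in two situations.
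\begin{itemize}
\item It holds after adding uncountably many Cohen reals. This is due to Damjan Kalajdzievski and Fulgencio Lopez \cite{KL}.
\item It follows from $\Diamond$. This was stated in \cite{T} and is the main theorem of the thesis of Jorge Cruz Chapital \cite{C}. The proof is joint work with Osvaldo Guzm\'an and Todor\v cevi\'c \cite{CGT}.
\end{itemize}
In \cite{C2}, capturing is divided into two halves, one obtained from $\clubsuit$ and the other from $CH$. The conjunction of those two hypotheses is again $\Diamond$.

The last chapter of \cite{C} asks how $\FCA$ is related to the parametrized diamonds of \cite{MHD}, and especially to $\Diamond(\nonM)$. It also asks whether $\FCAp$ follows from the principle $\Dcoh$ of \cite{CF}, and whether it is forced by one Cohen real. We answer these questions.

\begin{maintheorem}\label{A}
If there is a non-meager ladder system on $\omega_1$, then $\FCAp$ holds. In particular, $\FCAp$ follows from each of $\Diamond(\nonM)$, $\Dcoh$ and $\clubsuit+\cofM=\omega_1$.
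\end{maintheorem}

\begin{maintheorem}\label{B}
Adding one Cohen real to any model of $ZFC$ forces $\FCAp$.
\end{maintheorem}

The principle $\Diamond(\nonM)$ follows from $\Diamond$, and it also holds in the Cohen, Sacks and Miller models, where $CH$ fails \cite{MHD}. Thus the applications of capturing collected in \cite{C} are available in all of these models. We will see that no entry of Cicho\'n's diagram can replace $\nonM$ unless it lies above $\nonM$, and that neither $CH$ nor $\clubsuit$ is enough.

Both theorems use the following exact criterion. Call a scheme \emph{fully $\rho$-capturing} if every uncountable set meets all the pieces of some amalgamation outside of their common root, no matter at which positions.

\begin{maintheorem}\label{C}
The following statements are equivalent.
\begin{enumerate}[label=$(\arabic*)$]
\item $\FCAp$.
\item $\FCA$.
\item Every good type is the type of a fully $\rho$-capturing scheme over $\omega_1$.
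\item For every $H:\omega\to\omega$ there is a fully $\rho$-capturing scheme over $\omega_1$ whose type satisfies $n_{k+1}\geq H(m_k)$ for all $k$.
\end{enumerate}
\end{maintheorem}

In the proof from $\Diamond$, the set guessed at a limit ordinal $\delta$ has to be consulted at every later stage, because the points above $\delta$ must be steered into the right positions. Theorem \ref{C} removes positions from the problem. What is done at $\delta$ then serves all the later points at once, and it is enough to act generically at $\delta$, without knowing the set.

Several ideas come from earlier work. The step from $\delta$ to $\delta+\omega$ is the forcing $\mathbb P(\F)$ of \cite{T,C} in different notation. The device of placing $\delta$ right after a longest partial capture is taken from \cite{C,CGT}, and a $\rho$-version of capturing appears in \cite{C2}. Our hypotheses are modeled on known constructions of Suslin trees: from $\Diamond(\nonM)$ in \cite{MHD}, from $\clubsuit+\cofM=\omega_1$ in \cite{Br}, and from a Cohen real in \cite{Sh}. The last of these was carried out along a morass in \cite{V}. For parametrized diamonds as a way of guessing generic objects, see \cite{Ko}.

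\subsection*{Structure of the paper}
Section \ref{prelim} fixes the notation. Sections \ref{ramsey} and \ref{change} contain a Ramsey theorem for the scheme over $\omega$ and a method for changing the type of a scheme, which together give Theorem \ref{C}. Theorem \ref{A} is proved in Sections \ref{ladders} and \ref{main}, and Theorem \ref{B} in Section \ref{cohen}. Section \ref{sharp} is about sharpness, and Section \ref{problems} lists what remains open. The results are summarized in the chart below.

\medskip
\noindent
\begin{tabularx}{\textwidth}{|X||l|l|}
\hline
\textbf{Result} & \textbf{Extra assumption} & \textbf{Number}\\ \hline\hline
$\FCA$ is equivalent to $\FCAp$ & none & \ref{C}\\ \hline
$\FCAp$ & a non-meager ladder system & \ref{nmlfca}\\ \hline
$\FCAp$ & $\Diamond(\nonM)$ or $\Dcoh$ & \ref{getnml}, \ref{nmlfca}\\ \hline
$\FCAp$ & one Cohen real & \ref{B}\\ \hline
$\FCAp$ if and only if $\nonM=\omega_1$ & $\clubsuit+\mathfrak d=\omega_1$ & \ref{sharpthm}\\ \hline
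\end{tabularx}

\section{Preliminaries and notation}\label{prelim}

For a set of ordinals $X$, we write $X(i)$ for its $i$-th element, counting from $0$. We write $A\sqsubseteq B$ if $A$ is an initial segment of $B$, and $A<B$ if all elements of $A$ are below all elements of $B$. The set of nonzero countable limit ordinals is $\Lim$. For cardinal invariants we follow \cite{BJ}.

\begin{definition}[Type]
A \emph{type} is a sequence $\tau=\langle m_k,n_{k+1},r_{k+1}\rangle_{k\in\omega}$ of natural numbers such that $m_0=1$, $n_{k+1}\geq2$, $r_{k+1}<m_k$ and
\[m_{k+1}=r_{k+1}+n_{k+1}(m_k-r_{k+1}).\]
A set $P\subseteq\omega$ is \emph{compatible} with $\tau$ if for each $r$ there are infinitely many $k\in P$ with $r_k=r$. A partition of $\omega$ is compatible with $\tau$ if all its members are, and $\tau$ is \emph{good} if $\omega$ is compatible with $\tau$.
\end{definition}

\begin{definition}[Construction scheme]
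A \emph{scheme} of type $\tau$ over a set of ordinals $X$ is a family $\F=\bigcup_k\F_k$ of finite subsets of $X$ such that:
\begin{enumerate}[label=$(\alph*)$]
\item every finite subset of $X$ is contained in a member of $\F$;
\item the members of $\F_k$ have size $m_k$;
\item $E\cap F\sqsubseteq E$ for all $E,F\in\F_k$;
\item each $F\in\F_{k+1}$ is the union of a $\Delta$-system $F_0,\dots,F_{n_{k+1}-1}\in\F_k$ whose root $R(F)$ has size $r_{k+1}$ and satisfies
\[R(F)<F_0\setminus R(F)<\dots<F_{n_{k+1}-1}\setminus R(F).\]
\end{enumerate}
We call the members of $\F_k$ the \emph{$k$-blocks}, or blocks of \emph{level} $k$. Their initial segments, including $\emptyset$, are the \emph{$k$-segments}. The sets $F_i$ are the \emph{pieces} of $F$, and the sets $T_i(F)=F_i\setminus R(F)$ are its \emph{tails}. A $\Delta$-system ordered as in $(d)$ is called \emph{root-tail-tail}.
\end{definition}

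We use the following elementary facts, for which see \cite[Chapters 2 and 5]{C}.
\begin{enumerate}[label=(F\arabic*)]
\item A set $X$ of size $m_k$ carries a unique scheme $\F(X)$ of type $\tau$. If $F\in\F$, then $\F(F)=\{E\in\F:E\subseteq F\}$. Hence the increasing bijection between two $k$-blocks sends blocks to blocks. The unique scheme over $\omega$ is $\F(\omega)=\bigcup_k\F(m_k)$.
\item If $k\leq l$, each $l$-block $F$ is a union of $k$-blocks, and $E\cap F\sqsubseteq E$ for every $k$-block $E$. If $|X|\geq m_k$, each $\alpha\in X$ belongs to a $k$-block $F$, and
\[(\alpha)_k=F\cap(\alpha+1),\qquad(\alpha)^-_k=F\cap\alpha,\qquad\pos{\alpha}_k=|F\cap\alpha|\]
do not depend on $F$. The sets $(\alpha)_k$ increase with $k$. Let $\rho(\alpha,\beta)$ be the least level of a block containing $\alpha$ and $\beta$. For $\alpha\leq\beta$, we have $\rho(\alpha,\beta)\leq k$ if and only if $\alpha\in(\beta)_k$.
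\item If $X$ is a limit ordinal, then $E_k(\alpha)=(\alpha)^-_k\cup[\alpha,\alpha+m_k-\pos{\alpha}_k)$ is a $k$-block, and $E_k(\alpha)\subseteq E_l(\alpha)$ for $k\leq l$.
\item The union of a $\subseteq$-directed family of schemes of type $\tau$ is a scheme of type $\tau$.
\end{enumerate}
We add two immediate consequences.
\begin{enumerate}[label=(F\arabic*),start=5]
\item If $(\alpha)^-_l=(\beta)^-_l$, then $(\alpha)^-_k=(\beta)^-_k$ for all $k\leq l$. Indeed, the increasing bijection between an $l$-block containing $\alpha$ and one containing $\beta$ fixes $(\alpha)^-_l$ and sends $\alpha$ to $\beta$.
\item If $F$ is an $l$-block containing $\alpha$, then $\alpha=\min T_i(F)$ if and only if $\pos{\alpha}_l=r_l+i(m_{l-1}-r_l)$. In this case $(\alpha)^-_{l-1}=R(F)$ and $(\alpha)^-_l=R(F)\cup\bigcup_{j<i}T_j(F)$.
\end{enumerate}

\begin{definition}[Capturing]
An $l$-block $F$, with $l\geq1$, \emph{fully captures} each of the sets $\{F_i(p):i<n_l\}$, where $r_l\leq p<m_{l-1}$. Let $\F$ be a scheme over $\omega_1$ and $\mathcal P$ a partition of $\omega$.
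\begin{itemize}
\item $\F$ is \emph{$\mathcal P$-fully capturing} if for every uncountable $S\subseteq\omega_1$ and $P\in\mathcal P$, some block with level in $P$ fully captures a subset of $S$. If $\mathcal P=\{\omega\}$, we call $\F$ \emph{fully capturing}.
\item $\F$ is \emph{fully $\rho$-capturing} if every uncountable $S\subseteq\omega_1$ meets all the tails of some block of positive level.
\end{itemize}
\end{definition}

The original definition of $\mathcal P$-fully capturing deals with uncountable families of finite sets. It is equivalent to ours by \cite[Lemma 7.1]{T}; see also \cite[Section 2.4]{C}.

\begin{remark}\label{high}
In both notions the level of the block can be taken above any given $k$. Just shrink $S$ so that $\pos{\alpha}_k$ is constant on it. Then no block of level at most $k$ contains two points of $S$.
\end{remark}

\noindent\textbf{Fully Capturing Axiom [FCA]:} Every good type is the type of a fully capturing scheme over $\omega_1$.

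\medskip
\noindent\textbf{Fully Capturing Axiom with Partitions [FCA(part)]:} Whenever a partition $\mathcal P$ is compatible with a good type $\tau$, some scheme over $\omega_1$ of type $\tau$ is $\mathcal P$-fully capturing.

\section{A Ramsey property of the scheme over $\omega$}\label{ramsey}

In this section $\tau$ is a good type and everything is computed in $\F(\omega)$. Note that $(x)^-_l=[0,x)$ and $E_l(x)=m_l$ whenever $x<m_l$.

\begin{definition}[Cells]
If $A$ is a $k$-segment with $|A|<m_k$, the set $C_k(A)=\{x\in\omega:(x)^-_k=A\}$ is called a \emph{cell} of level $k$.
\end{definition}

\begin{lemma}\label{cells}
Every cell $C_k(A)$ is infinite. If $x\in C_k(A)$ and $d\leq m_k-|A|$, then $A\cup[x,x+d)$ is a $k$-segment.
\end{lemma}

\begin{proof}
The second assertion is (F3). For the first, take a $k$-block which end-extends $A$, and let $x$ be its least point above $A$. Then $x\in C_k(A)$. There are infinitely many $l>k$ with $r_l=x$. For each of them, $x$ and $m_{l-1}$ are the minima of the first two tails of the block $m_l$. By (F6) and (F5), $m_{l-1}\in C_k(A)$.
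\end{proof}

\begin{definition}[Lines]
Let $P\subseteq\omega$. A finite $Z\subseteq C_k(A)$ is a \emph{$P$-line} of this cell if there is a block $F$ with level in $P$ such that:
\begin{enumerate}[label=$(\roman*)$]
\item $F$ fully captures $\{x+t:x\in Z\}$ for every $t<m_k-|A|$;
\item $F\subseteq m_L$ whenever $Z\subseteq m_L$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lines}
Let $P$ be compatible with $\tau$, let $C=C_k(A)$ be a cell, and let $q\geq 1$. There is $N\in\omega$ such that every coloring of the first $N$ elements of $C$ with $q$ colors is constant on a $P$-line.
\end{lemma}

\begin{proof}
By compactness, it is enough to find a monochromatic $P$-line for a coloring $\chi:C\to q$ of the whole cell. Among the cells of level at least $k$ which are contained in $C$, choose one, say $D$ of level $j$, on which $\chi$ takes the fewest values. Fix $x\in D$. By minimality, the color $\chi(x)$ occurs in every cell of level at least $j$ contained in $D$.

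Choose $l\in P$ with $l>j$ and $r_l=x$. Put $R=[0,x)$ and $e=m_{l-1}-r_l$. As $R=(x)^-_{l-1}$, we have $C_{l-1}(R)\subseteq D$ by (F5). We now build $l$-segments $R=B_0\sqsubseteq B_1\sqsubseteq\dots\sqsubseteq B_{n_l}$ with $|B_i|=r_l+ie$. Suppose that $i<n_l$ and $B_i$ is defined. By (F6),
\[C_l(B_i)\subseteq C_{l-1}(R)\subseteq D.\]
So there is $x_i\in C_l(B_i)$ with $\chi(x_i)=\chi(x)$. Let $B_{i+1}=B_i\cup[x_i,x_i+e)$, which is an $l$-segment by Lemma \ref{cells}.

The set $F=B_{n_l}$ is an $l$-block with root $R$ and tails $[x_i,x_i+e)$. We check that it makes $Z=\{x_i:i<n_l\}$ a $P$-line. Since $E_k(x_i)\subseteq E_{l-1}(x_i)=F_i$, we have $m_k-|A|\leq e$, and this gives $(i)$. If $Z\subseteq m_L$, then $L\geq l$, because $x_0\notin(x_1)_{l-1}$. Hence $F=E_l(\max Z)\subseteq E_L(\max Z)=m_L$, which is $(ii)$.
\end{proof}

\section{Changing the type of a scheme}\label{change}

For this section we fix a good type $\tau=\langle m_k,n_{k+1},r_{k+1}\rangle_{k\in\omega}$, and we consider a second type $\sigma=\langle m'_k,n'_{k+1},r'_{k+1}\rangle_{k\in\omega}$, which need not be good. The notation $\F(X)$ always refers to $\tau$, while $(v)'_k$ and $\pos{v}'_k$ refer to $\sigma$. A \emph{$k$-block of $m'_K$} is a $k$-block of the scheme of type $\sigma$ over $m'_K$. We will turn a scheme of type $\sigma$ into one of type $\tau$ by replacing each point $\alpha$ with the interval $[\omega\alpha,\omega\alpha+\omega)$.

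\begin{definition}[Weights]
For a finite $G\subseteq\omega_1$ and a function $a:|G|\to\omega\setminus\{0\}$, let
\[G*a=\bigcup_{u<|G|}[\,\omega G(u),\ \omega G(u)+a(u)\,).\]
A \emph{weight of level $k$} is a function $a:m'_k\to\omega\setminus\{0\}$ whose values add up to $m_l$ for some $l$. We denote this $l$ by $l(a)$. If $b$ is a weight of level $K\geq k$, we write $a\prec b$ when $B*a\in\F(m'_K*b)$ for every $k$-block $B$ of $m'_K$.
\end{definition}

\begin{lemma}\label{limit}
Let $\G$ be a scheme of type $\sigma$ over $\omega_1$. Let $a_0\prec a_1\prec\cdots$ be weights of levels $k_0<k_1<\cdots$ with $\min a_n>n$. Then
\[\F=\bigcup\{\F(G*a_n):n\in\omega,\ G\in\G_{k_n}\}\]
is a scheme of type $\tau$ over $\omega_1$.
\end{lemma}

\begin{proof}
Suppose that $G\in\G_{k_n}$ and $G\subseteq G'\in\G_{k_{n+1}}$. The set $B=\{v:G'(v)\in G\}$ is a $k_n$-block of $m'_{k_{n+1}}$. The increasing bijection from $m'_{k_{n+1}}*a_{n+1}$ to $G'*a_{n+1}$ sends $\omega v+t$ to $\omega G'(v)+t$, so it sends $B*a_n$ to $G*a_n$. Therefore $\F(G*a_n)\subseteq\F(G'*a_{n+1})$.

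If $G\subseteq G''\in\G_{k_{n'}}$ with $n'>n$, then by (F2) there is $G'\in\G_{k_{n+1}}$ with $G\subseteq G'\subseteq G''$. By induction, $\F(G*a_n)\subseteq\F(G''*a_{n'})$. Any two blocks of $\G$ lie in a common block of every sufficiently large level, so the union is directed. The sets $G*a_n$ cover $\omega_1$ because $\min a_n>n$. Now apply (F4).
\end{proof}

The next lemma says that we may prescribe how some of the $k$-blocks are amalgamated, and the others can still be fitted in.

\begin{lemma}\label{extend}
Let $a$ be a weight of level $k$, let $K\geq k$, and let $\B$ be a non-empty family of $k$-blocks of $m'_K$ with union $W$. Suppose that
\[Y=\bigcup_{v\in W}[\omega v,\omega v+c(v))\]
has size $m_{l'}$ for some $l'$, and that $B*a\in\F(Y)$ for all $B\in\B$. Then for every $N$ there is a weight $b$ of level $K$ such that $a\prec b$, $\min b>N$ and $Y\in\F(m'_K*b)$.
\end{lemma}

\begin{proof}
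Let $l=l(a)$. For $v<m'_K$ put $a_v=a(\pos{v}'_k)$. Note that $c(v)\geq a_v$ for $v\in W$. For $v\notin W$ define $c(v)=a_v$. We recursively choose natural numbers $s_v$, for $v<m'_K$, so that $s_0=0$, $s_{v+1}\geq s_v+c(v)+N$, and the following hold in $\F(\omega)$:
\begin{enumerate}[label=$(\alph*)$]
\item $Z_v=\bigcup_{u\in(v)'_k}[s_u,s_u+a_u)$ is an $l$-segment;
\item if $v\in W$, then $Y_v=\bigcup_{u\in W\cap(v+1)}[s_u,s_u+c(u))$ is an $l'$-segment.
\end{enumerate}
Suppose that $s_u$ is defined for all $u<v$.

\medskip
\noindent\underline{Case 1}: $v\notin W$. Let $A=\bigcup_{u\in(v)'_k\cap v}[s_u,s_u+a_u)$. This set is either empty or of the form $Z_u$, so it is an $l$-segment. Moreover $|A|+a_v\leq m_l$. By Lemma \ref{cells}, any large enough $s_v\in C_l(A)$ satisfies $(a)$.

\medskip
\noindent\underline{Case 2}: $v\in W$. Let $A=\bigcup_{u\in W\cap v}[s_u,s_u+c(u))$. This is an $l'$-segment and $|A|+c(v)\leq m_{l'}$. Choose a large enough $s_v\in C_{l'}(A)$. Then $(b)$ holds, so $Y_v$ is an initial segment of an $l'$-block $F$. The increasing bijection $h:Y\to F$ sends $\omega u+t$ to $s_u+t$ for $u\in W\cap(v+1)$ and $t<c(u)$. Take $B\in\B$ with $v\in B$. Then $h[B*a]$ is an $l$-block. Since $B\cap(v+1)=(v)'_k$, this block end-extends $Z_v$, and $(a)$ holds.

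\medskip
When $v=0$, the set $A$ is empty in both cases, so we may indeed take $s_0=0$.

To finish, let $v$ be the last point of $m'_K$. Choose $L$ with $m_L\geq s_v+c(v)+N$, and put $s_{v+1}=m_L$. Define $b(u)=s_{u+1}-s_u$ for $u<m'_K$. The increasing bijection from $m'_K*b$ to $m_L$ sends $\omega u+t$ to $s_u+t$. For each $k$-block $B$ of $m'_K$, it sends $B*a$ to $Z_{\max B}$, an $l$-segment of size $m_l$. It sends $Y$ to $Y_{\max W}$, an $l'$-segment of size $m_{l'}$. All of these images are therefore blocks, so $b$ is as required by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are trivial. For $(3)\Rightarrow(4)$, choose $r_{k+1}\leq k$ so that each value is taken infinitely often, and recursively put $n_{k+1}=H(m_k)+2$. Since $m_k>k$, this defines a good type.

Assume $(4)$. Let $\tau$ be good, and let $\mathcal P=\{P_i:i\in\omega\}$ be a compatible partition, listed with repetitions if it is finite. For every type $\sigma$ we first define weights $a_0\prec a_1\prec\cdots$, where $a_k$ has level $k$ and $\min a_k>k$. The weight $a_k$ will depend only on $\langle n'_j,r'_j\rangle_{1\leq j\leq k}$.

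Let $a_0(0)=1$. Given $a=a_k$, write
\[l=l(a),\qquad r=r'_{k+1},\qquad n=n'_{k+1},\qquad w=\sum_{u<r}a(u),\qquad d=m_l-w.\]
Consider the cell $C(a,r)=C_l([0,w))$ of $\F(\omega)$, and let $x_0<\dots<x_{n-1}$ be its first $n$ elements. Note that $x_0=w$ and $E_l(x_j)=[0,w)\cup[x_j,x_j+d)$. The intervals $[x_j,x_j+d)$ are pairwise disjoint, since every other point $y$ of such an interval has $x_j\in(y)^-_l$ and so is not in the cell. Choose the least $L$ with $m_L\geq x_{n-1}+d$.

Let $B_0,\dots,B_{n-1}$ be the pieces of $m'_{k+1}$. For $v=B_j(u)$ define
\[s_v=\sum_{u'<u}a(u')\ \text{ if }u<r,\qquad\qquad s_v=x_j+\sum_{r\leq u'<u}a(u')\ \text{ if }u\geq r.\]
Put $s_{m'_{k+1}}=m_L$ and $c_k(v)=s_{v+1}-s_v$. Then $c_k(B_j(u))\geq a(u)$. The increasing bijection from $Y=m'_{k+1}*c_k$ to $m_L$ sends $B_j*a$ to $E_l(x_j)$, so $B_j*a\in\F(Y)$. By Lemma \ref{extend} there is a weight $a_{k+1}\succ a_k$ of level $k+1$ with $\min a_{k+1}>k+1$ and
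\begin{equation}\label{inside}
m'_{k+1}*c_k\in\F(m'_{k+1}*a_{k+1}).
\end{equation}
We take the first such weight in a fixed enumeration of the finite sequences of natural numbers.

Next we define $H$. For a weight $a$ with domain $m$, and $r<m$, let $N(a,r)$ satisfy Lemma \ref{lines} for the cell $C(a,r)$, for $q=m$, and for each of $P_0,\dots,P_m$. Given $m$, only finitely many sequences $\langle n'_j,r'_j\rangle_{1\leq j\leq k}$ lead to $m'_k=m$. Let $H(m)$ bound the numbers $N(a_k,r)$ for all of these sequences and all $r<m$.

By $(4)$, there is a fully $\rho$-capturing scheme $\G$ whose type $\sigma$ satisfies $n'_{k+1}\geq H(m'_k)$ for all $k$. Let $\F$ be the scheme given by Lemma \ref{limit} for $\G$ and the weights associated to $\sigma$.

\medskip
\noindent\underline{Claim}: $\F$ is $\mathcal P$-fully capturing.

\smallskip
\noindent\emph{Proof of claim.} Let $S\subseteq\omega_1$ be uncountable and $i\in\omega$. There is $t\in\omega$ for which $S_0=\{\alpha:\omega\alpha+t\in S\}$ is uncountable. By Remark \ref{high}, there are $k\geq\max(t,i)$ and $G\in\G_{k+1}$ such that $S_0$ meets all the tails of $G$. We use the notation of step $k$ of the recursion. For each $j<n$ pick $u_j\in[r,m'_k)$ with $G_j(u_j)\in S_0$, and give $x_j$ the color $u_j$.

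Since $n\geq N(a_k,r)$ and $i\leq m'_k$, there is a $P_i$-line $\{x_j:j\in J\}$ all of whose points have the same color $u$. Let $F$ be a block which witnesses that it is a line. Then $F\subseteq m_L$. As $t\leq k<a_k(u)$, the number $t'=t+\sum_{r\leq u'<u}a_k(u')$ is less than $d$. Hence $F$ fully captures
\[\{x_j+t':j\in J\}=\{s_{B_j(u)}+t:j\in J\}.\]
By \eqref{inside}, $G*c_k$ is a block of $\F$. The increasing bijection from $m_L$ to $G*c_k$ sends $s_{B_j(u)}+t$ to $\omega G_j(u)+t$, which belongs to $S$ for $j\in J$. So the image of $F$ is a block of $\F$, with level in $P_i$, that fully captures a subset of $S$. This proves the claim and the theorem.
\end{proof}

\section{Non-meager ladder systems}\label{ladders}

Let $\T$ be the tree of strictly increasing finite sequences of countable ordinals. For $\delta\in\Lim$, let $\T_\delta$ consist of those with all entries below $\delta$. Each $\T_\delta$ is isomorphic to $\omega^{<\omega}$, and we fix an isomorphism. A \emph{ladder} on $\delta$ is a strictly increasing $\omega$-sequence cofinal in $\delta$. A sequence \emph{meets} $D\subseteq\T$ if one of its initial segments belongs to $D$.

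\medskip
\noindent\textbf{Non-Meager Ladder system [NML]:} There are ladders $L_\delta$ on $\delta$, for $\delta\in\Lim$, such that whenever $D_n$ $(n\in\omega)$ are dense subsets of $\T$, some $L_\delta$ meets every $D_n$.

\medskip
In other words, $\{L_\delta:\delta\in\Lim\}$ is non-meager in the space of infinite branches of $\T$. We recall the three principles from which we will derive $\NML$.
\begin{itemize}
\item $\Diamond(\nonM)$ \cite{MHD}: Let $\Phi$ assign to each member of $2^{<\omega_1}$ a code for a meager subset of $\omega^\omega$, in a Borel way on each $2^\delta$. Then there is $g:\omega_1\to\omega^\omega$ such that for every $f\in2^{\omega_1}$, we have $g(\delta)\notin\Phi(f|_\delta)$ for stationarily many $\delta$.
\item $\Dcoh$ \cite{CF}: There is a chain $\langle M_\alpha\rangle_{\alpha<\omega_1}$ of transitive models of $ZFC$ without the power set axiom, such that $M_{\alpha+1}$ contains a Cohen real over $M_\alpha$, and every $X\subseteq\omega_1$ satisfies $X\cap\delta\in M_\delta$ for stationarily many $\delta$.
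\item $\clubsuit$: There are ladders $A_\delta$ on $\delta$, for $\delta\in\Lim$, such that every uncountable subset of $\omega_1$ contains the range of some $A_\delta$.
\end{itemize}

\begin{proposition}\label{getnml}
Each of $\Diamond(\nonM)$, $\Dcoh$ and $\clubsuit+\cofM=\omega_1$ implies $\NML$.
\end{proposition}

\begin{proof}
Fix a bijection $\pi:\omega_1\to\omega\times\T$. It codes each sequence $\langle D_n\rangle_{n\in\omega}$ of subsets of $\T$ by a subset of $\omega_1$. If the $D_n$ are dense, then for club many $\delta$ we have that $\pi[\delta]=\omega\times\T_\delta$ and that every $D_n\cap\T_\delta$ is dense in $\T_\delta$. Call such a $\delta$ \emph{reflecting}. Note also that the ladders are comeager among the branches of $\T_\delta$.

\medskip
\noindent\underline{Case 1}: $\Diamond(\nonM)$ holds. Suppose that $\pi[\delta]=\omega\times\T_\delta$ and that $z\in2^\delta$ codes a sequence of dense subsets of $\T_\delta$. Let $\Phi(z)$ be the set of branches of $\T_\delta$ which are not ladders or fail to meet one of those dense sets. Identifying branches with elements of $\omega^\omega$, this is a meager set. For every other $z$ put $\Phi(z)=\emptyset$. The map $\Phi$ is Borel, so we obtain $g$. Let $L_\delta$ be the branch given by $g(\delta)$ if that is a ladder, and any ladder otherwise. If $f$ codes dense sets $D_n$, there is a reflecting $\delta$ with $g(\delta)\notin\Phi(f|_\delta)$. Then $L_\delta$ meets every $D_n$.

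\medskip
\noindent\underline{Case 2}: $\Dcoh$ holds. Every subset of $\omega$, and hence every hereditarily countable set, belongs to some $M_\alpha$. Given $\delta$, choose $\alpha\geq\delta$ so that $M_\alpha$ contains $\pi|_\delta$ and our isomorphism of $\T_\delta$ with $\omega^{<\omega}$. Let $L_\delta$ be the branch given by a Cohen real over $M_\alpha$. It is a ladder. If $X$ codes dense sets $D_n$, there is a reflecting $\delta$ with $X\cap\delta\in M_\delta$. Then each $D_n\cap\T_\delta$ is in $M_\alpha$, so $L_\delta$ meets it.

\medskip
\noindent\underline{Case 3}: $\clubsuit$ holds and $\cofM=\omega_1$. Then $\nonM=\mathfrak d=\omega_1$. Fix a non-meager $X\subseteq\omega^\omega$ and an everywhere dominating family $\mathcal U$ of functions from $\omega^{<\omega}\times\omega$ to $\omega$, both of size $\omega_1$. For $x\in X$ and $u\in\mathcal U$ consider the map
\[\varphi(s,n)=s\cat x|_{u(s,n)}.\]
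Given dense sets $D_n\subseteq\omega^{<\omega}$, there is $x\in X$ such that $s\cat x$ meets $D_n$ for all $s$ and $n$. For a large enough $u$, each $\varphi(s,n)$ then meets $D_n$.

Transfer these $\omega_1$ maps to each $\T_\gamma$. List all the resulting pairs $(\gamma,\varphi)$ as $\langle(\gamma_\xi,\varphi_\xi)\rangle_{\xi<\omega_1}$, repeating each one uncountably often. Let $\langle A_\delta\rangle_{\delta\in\Lim}$ witness $\clubsuit$. Given $\delta$, write $\xi_n=A_\delta(n)$. If $\langle\gamma_{\xi_n}\rangle_{n\in\omega}$ is a ladder on $\delta$, define
\[s_0=\varphi_{\xi_0}(\emptyset,0),\qquad s_{n+1}=\varphi_{\xi_{n+1}}(s_n\cat\gamma_{\xi_n},\,n+1),\qquad L_\delta=\bigcup_ns_n.\]
This is a ladder on $\delta$. Otherwise choose $L_\delta$ arbitrarily.

Let $D_n\subseteq\T$ be dense. Using reflecting ordinals, we find an uncountable $Z\subseteq\omega_1$ with two properties. First, for $\xi\in Z$, each value $\varphi_\xi(s,n)$ meets $D_n$. Second, $\gamma_\xi\leq\xi<\gamma_{\xi'}$ whenever $\xi<\xi'$ are in $Z$. If the range of $A_\delta$ is contained in $Z$, then $L_\delta$ was defined by the formula above, and it meets every $D_n$.
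\end{proof}

\section{Non-meager ladder systems and $\FCAp$}\label{main}

Throughout this section $\tau$ is a good type. We begin with the step from $\delta$ to $\delta+\omega$, which follows \cite{T} and \cite[Section 5.1]{C}. The next definition restates the property of the same name used there.

\begin{definition}[The $IH_1$ property]
A scheme over a limit ordinal satisfies $IH_1$ if for every point $\alpha$ there are infinitely many $l$ with $\pos{\alpha}_l=r_l$.
\end{definition}

Since $\tau$ is good, $\F(\omega)$ satisfies $IH_1$. The property clearly passes to unions of chains.

\begin{definition}[Conditions]
Let $\F$ be a scheme over a limit ordinal $\delta\leq\omega_1$. Let $\mathbb Q(\F)=\omega\times\delta$, preordered by
\[(l',x')\leq(l,x)\quad\text{if and only if}\quad l'\geq l\ \text{ and }\ (x')^-_l=(x)^-_l.\]
This relation is transitive by (F5). For $\xi<\delta$ and $i,k\in\omega$, put
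\[U_\xi=\{(l,x):\xi\in(x)^-_l\},\qquad V_{i,k}=\{(l,x):l>k\text{ and }\pos{x}_l+i=r_l\}.\]
A sequence $p_0\geq p_1\geq\cdots$ is \emph{adequate} for $\F$ if it has a term in each $U_\xi$ and in each $V_{i,k}$.
\end{definition}

The condition $(l,x)$ is a promise that $\delta$ will look like $x$ at level $l$.

\begin{lemma}\label{dense}
If $\F$ satisfies $IH_1$, then all the sets $U_\xi$ and $V_{i,k}$ are dense in $\mathbb Q(\F)$. In particular, adequate sequences exist when $\delta$ is countable.
\end{lemma}

\begin{proof}
Fix $(l,x)$. Choose $L>\max(l,\rho(x,\xi))$ with $\pos{x}_L=r_L$, and let $F$ be an $L$-block containing $\max(x,\xi)$. Some piece of $F$ contains both $x$ and $\xi$. It must be $F_0$, because $x=\min T_0(F)$. Let $x'=\min T_1(F)$. By (F6), $(x')^-_{L-1}=(x)^-_{L-1}$ and $(x')^-_L=F_0$. So $(L,x')$ extends $(l,x)$ and belongs to $U_\xi$.

Now choose $L>\max(l,k)$ such that $[x,x+i]\subseteq(x+i)_L$ and $\pos{x+i}_L=r_L$. Then $\pos{x}_L+i=r_L$. So $(L,x)$ extends $(l,x)$ and belongs to $V_{i,k}$.
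\end{proof}

\begin{lemma}\label{step}
Let $\F$ be a scheme over $\delta\in\Lim$ satisfying $IH_1$, and let $\langle(l_n,x_n)\rangle_{n\in\omega}$ be adequate for it. There is a scheme $\F'\supseteq\F$ over $\delta+\omega$ which satisfies $IH_1$, and in which $(\delta)^-_{l_n}=(x_n)^-_{l_n}$ for all $n$.
\end{lemma}

\begin{proof}
Put $A_n=(x_n)^-_{l_n}$ and $B_n=A_n\cup[\delta,\delta+m_{l_n}-|A_n|)$. The increasing bijection $h_n:E_{l_n}(x_n)\to B_n$ fixes $A_n$ and sends $x_n+i$ to $\delta+i$. We have $(x_{n+1})^-_{l_n}=A_n$, so $h_{n+1}$ maps the block $E_{l_n}(x_{n+1})\subseteq E_{l_{n+1}}(x_{n+1})$ onto $B_n$. Hence $B_n\in\F(B_{n+1})$, and $\F'=\bigcup_n\F(B_n)$ is a scheme by (F4). By construction $(\delta)^-_{l_n}=A_n$.

The sets $A_n$ increase, and their union is $\delta$ because of the sets $U_\xi$. Thus each block of $\F$ is contained in some $A_n$, where $h_n$ is the identity. This gives $\F\subseteq\F'$. Finally, if $(l_n,x_n)\in V_{i,k}$, then $\delta+i\in B_n$ and $\pos{\delta+i}_{l_n}=|A_n|+i=r_{l_n}$, with $l_n>k$. So the domain of $\F'$ is $\delta+\omega$, and $IH_1$ holds.
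\end{proof}

Iterating these two lemmas gives Todor\v cevi\'c's theorem that every good type is the type of a scheme over $\omega_1$. We now let a ladder system select the adequate sequences.

\begin{theorem}[Under $\NML$]\label{nmlfca}
$\FCAp$ holds.
\end{theorem}

\begin{proof}
By Theorem \ref{C}, it suffices to build a fully $\rho$-capturing scheme of type $\tau$. Let $\langle L_\delta\rangle_{\delta\in\Lim}$ witness $\NML$. Fix $d:\omega_1\to\omega\times\omega_1$ which takes each value uncountably often, and such that the second coordinate of $d(\xi)$ is at most $\xi$.

We construct an increasing chain of schemes $\F^\delta$ over $\delta$, for $\delta\in\Lim$, all satisfying $IH_1$. We start with $\F(\omega)$, and we take unions at limits of limit ordinals. Given $\F^\delta$, associate to each $s\in\T_\delta$ a condition $p(s)\in\mathbb Q(\F^\delta)$ by
\[p(\emptyset)=(0,0),\qquad\qquad p(s\cat\xi)=\begin{cases}d(\xi)&\text{if }d(\xi)\leq p(s),\\p(s)&\text{otherwise.}\end{cases}\]
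If the sequence $\langle p(L_\delta|_n)\rangle_{n\in\omega}$ is adequate for $\F^\delta$, use it in Lemma \ref{step} to obtain $\F^{\delta+\omega}$. Otherwise use any adequate sequence.

Let $\F=\bigcup_\delta\F^\delta$. For $x<\delta$, the sets $(x)_l$ are the same in $\F^\delta$ and in $\F$. So $p(s)$ does not depend on $\delta$, and we have a map $p:\T\to\mathbb Q(\F)$.

\medskip
\noindent\underline{Claim 1}: Let $\mathcal D$ be a countable family of dense subsets of $\mathbb Q(\F)$. There is $\delta\in\Lim$ such that $\langle p(L_\delta|_n)\rangle_{n\in\omega}$ is adequate for $\F^\delta$ and has a term in every member of $\mathcal D$.

\smallskip
\noindent\emph{Proof of claim.} For $\alpha<\omega_1$, enumerate the countable family
\[\mathcal D\cup\{V_{i,k}:i,k\in\omega\}\cup\{U_\xi:\xi\leq\alpha\}\]
as $\langle D^\alpha_j\rangle_{j\in\omega}$. These sets are dense by Lemma \ref{dense}. For $n,j\in\omega$ let
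\[W_{n,j}=\{s\in\T:|s|>n\text{ and }p(s)\in D^{s(n)}_j\}.\]
This set is dense in $\T$. Indeed, given $s$ with $|s|>n$, choose $q\leq p(s)$ in $D^{s(n)}_j$, and $\xi>\max s$ with $d(\xi)=q$. Then $s\cat\xi\in W_{n,j}$. By $\NML$, some $L_\delta$ meets every $W_{n,j}$. Since $L_\delta$ is cofinal in $\delta$, this $\delta$ works.

\medskip
Suppose towards a contradiction that $S\subseteq\omega_1$ is uncountable and that every block of positive level has a tail disjoint from $S$. For such a block $F$, let $j(F)$ be the least $j$ with $S\cap T_j(F)=\emptyset$. Call $F$ \emph{optimal} if $j(F)$ is as large as possible among the blocks with the same level and the same root. Define
\[M_k=\{(l,\min T_{j(F)}(F)):l>k\text{ and }F\text{ is an optimal }l\text{-block}\}.\]

\medskip
\noindent\underline{Claim 2}: Each $M_k$ is dense in $\mathbb Q(\F)$.

\smallskip
\noindent\emph{Proof of claim.} Given $(l_0,x_0)$, choose $l>\max(l_0,k)$ with $\pos{x_0}_l=r_l$. By (F6), $R=(x_0)^-_{l-1}$ is the root of an $l$-block. Let $F$ be an optimal $l$-block with root $R$, and let $x=\min T_{j(F)}(F)$. Then $(x)^-_{l-1}=R$. By (F5), $(l,x)\leq(l_0,x_0)$.

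\medskip
Apply Claim 1 to $\mathcal D=\{M_k:k\in\omega\}$. For the resulting $\delta$, the scheme $\F^{\delta+\omega}$ was built from $\langle p(L_\delta|_n)\rangle_{n\in\omega}$. Pick $\beta\in S\setminus\delta$ and let $k=\rho(\delta,\beta)$. The sequence has a term $(l,x)\in M_k$. Let $F$ be an optimal block witnessing this, and put $j=j(F)$. By Lemma \ref{step} and (F6),
\[(\delta)^-_l=(x)^-_l=R(F)\cup T_0(F)\cup\dots\cup T_{j-1}(F).\]

Take an $l$-block $F'$ containing $\beta$. Since $\delta\in(\beta)_{l-1}$, some piece of $F'$ contains both $\delta$ and $\beta$. By the displayed formula, $F'$ has the same root and the same first $j$ tails as $F$, and $\delta=\min T_j(F')$. So that piece is $F'_j$, and $\beta\in T_j(F')$. We conclude that $j(F')>j$, contradicting the optimality of $F$.
\end{proof}

Theorem \ref{A} follows from Proposition \ref{getnml} and Theorem \ref{nmlfca}.

\section{Adding one Cohen real}\label{cohen}

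In this section a Cohen real will choose a sequence of weights over a scheme from the ground model $V$. The type that we have to handle may itself depend on the Cohen real. The next lemma takes care of this, by letting the real wait until the relevant part of the type is decided.

\begin{lemma}\label{wait}
Let $I,J\in V$ be countably infinite, let $z$ be a Cohen real over $V$, and let $g:I^{<\omega}\to J$ be in $V[z]$. There is $y\in I^\omega\cap V[z]$ such that for every $\Psi:J\to I$ in $V$, we have $y(n)=\Psi(g(y|_n))$ for infinitely many $n$.
\end{lemma}

\begin{proof}
We regard $z$ as generic for $I^{<\omega}$. Let $\dot g$ be a name for $g$ which is forced to be a function from $I^{<\omega}$ to $J$. In $V$, we define sets $A_n\subseteq I^{<\omega}$, together with an \emph{output} $\bar s\in I^n$ for each $s\in A_n$. The set $A_0$ consists of the $\sqsubseteq$-minimal conditions deciding $\dot g(\emptyset)$, and their output is $\emptyset$. For each $s\in A_n$ and $i\in I$, put into $A_{n+1}$ the $\sqsubseteq$-minimal $s'\sqsupseteq s\cat i$ which decide $\dot g(\bar s\cat i)$, with output $\bar s\cat i$.

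By induction, $A_n$ is a maximal antichain whose members have length at least $n$. Let $s_n$ be the member of $A_n$ which is an initial segment of $z$, and let $y=\bigcup_n\bar s_n$. Thus $y(n)=z(|s_n|)$.

Fix $\Psi\in V$, $n_0\in\omega$ and a condition $p$. For $n\geq\max(n_0,|p|)$, some $s\in A_n$ extends $p$. It forces $\dot g(\bar s)=j$ for some $j$. Then $s\cat\Psi(j)$ forces $y(n)=\Psi(g(y|_n))$. The lemma follows by genericity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
In $V$, fix a scheme $\G$ over $\omega_1$, of some type $\sigma$. Let $I$ be the countable set of pairs $(K,\B)$ where $K\in\omega$ and $\B$ is a family of subsets of $m'_K$. We now work in $V[z]$. By Theorem \ref{C}, it suffices to find a fully capturing scheme of a given good type $\tau$.

Let $a$ be a weight of level $k$, and let $l=l(a)$. For $w<m_l$, let $\lambda(w)$ be the least $l'>l$ with $r_{l'}=w$. Put $N(a)=\max_{w<m_l}n_{\lambda(w)}$. We say that $(K,\B)\in I$ is \emph{valid} for $a$ if $K>k$ and $\B$ is a root-tail-tail $\Delta$-system of at least $N(a)$ many $k$-blocks of $m'_K$.

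Suppose that $(K,\B)$ is valid, and let $r<m'_k$ be the size of its root. Put $w=\sum_{u<r}a(u)$ and $l'=\lambda(w)$, and let $B_0,\dots,B_{n_{l'}-1}$ be the first members of $\B$. Let $a^+$ be the result of adding $m_{l'-1}-m_l$ to the last value of $a$, and define
\[Y=\bigcup_{i<n_{l'}}B_i*a^+.\]
The sets $B_i*a^+$ have size $m_{l'-1}$, and they form a root-tail-tail $\Delta$-system with a root of size $w=r_{l'}$. So $|Y|=m_{l'}$, and these sets are the pieces of $Y$. Each $B_i*a$ is the initial segment of $B_i*a^+$ of size $m_l$, so it belongs to $\F(Y)$. Note that
\begin{equation}\label{cap}
Y\text{ fully captures }\{\omega B_i(u)+t:i<n_{l'}\}\text{ whenever }r\leq u<m'_k\text{ and }t<a(u).
\end{equation}

To each $y\in I^\omega$ we associate weights $a_0\prec a_1\prec\cdots$ of levels $k_0<k_1<\cdots$, with $\min a_n>n$. Let $k_0=0$ and $a_0(0)=1$. If $y(n)=(K,\B)$ is valid for $a_n$, apply Lemma \ref{extend} to the blocks $B_i$ and the set $Y$ just defined. We obtain $a_{n+1}$ of level $K$ with $Y\in\F(m'_K*a_{n+1})$. Otherwise apply that lemma with $K=k_n+1$, a single $k_n$-block $B$, and $Y=B*a_n$. In both cases we take the first suitable weight in a fixed enumeration, so $a_n$ depends only on $y|_n$.

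Define $g(y|_n)=(k_n,N(a_n))$, and fix $y$ as in Lemma \ref{wait} for this $g$. Let $\F$ be the scheme given by Lemma \ref{limit} for $\G$ and the weights associated to $y$.

\medskip
\noindent\underline{Claim}: $\F$ is fully capturing.

\smallskip
\noindent\emph{Proof of claim.} Let $S\in V[z]$ be an uncountable subset of $\omega_1$. As Cohen forcing is countable, there are $t\in\omega$ and an uncountable $S_0\in V$ with $\omega\alpha+t\in S$ for all $\alpha\in S_0$.

We define $\Psi:\omega\times\omega\to I$ in $V$. Given $(k,N)$, choose for each $\alpha\in S_0$ a $k$-block of $\G$ containing it. By the $\Delta$-system lemma, there is a root-tail-tail $\Delta$-system of $\max(N,2)$ of these blocks $G^i$, together with a position $u$ outside of the root, such that $G^i(u)\in S_0$ for all $i$. Choose $K>k$ and $G\in\G_K$ containing all of them. Let $\Psi(k,N)=(K,\B)$, where $\B$ consists of the sets $B_i=\{v:G(v)\in G^i\}$.

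There is $n\geq t$ with $y(n)=\Psi(k_n,N(a_n))$. This pair is valid for $a_n$. Let $G$, $G^i$ and $u$ be the objects used to define it. We have $t<a_n(u)$, so \eqref{cap} applies to the set $Y$ of step $n$. The increasing bijection from $m'_K*a_{n+1}$ to $G*a_{n+1}$ sends $Y$ to a block of $\F$. This block fully captures $\{\omega G^i(u)+t:i<n_{l'}\}$, which is a subset of $S$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sharp}

We first record two restrictions that full capturing imposes on the real line.

\begin{proposition}[Under $\FCA$]\label{necessary}
$\covN=\omega_1$. Moreover, if $\mathfrak d=\omega_1$, then $\nonM=\omega_1$.
\end{proposition}

\begin{proof}
Let $\F$ be fully capturing. For $\alpha<\omega_1$ and $l\geq1$, let $f_\alpha(l)=i$ if $\alpha$ lies in the $i$-th tail of an $l$-block, and let $f_\alpha(l)=0$ if it lies in the root. We claim that every $y\in\prod_{l\geq1}n_l$ agrees infinitely often with some $f_\alpha$. Otherwise there are $k$ and an uncountable $S$ such that $f_\alpha(l)\neq y(l)$ for all $\alpha\in S$ and $l>k$. Then $S$ misses the tail $T_{y(l)}(F)$ of each block $F$ of level $l>k$, contrary to Remark \ref{high}.

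Choose a type with $\sum_l1/n_l<\infty$. By the Borel--Cantelli lemma, the set of $y$ which agree infinitely often with a given $f_\alpha$ is null for the product measure. Hence $\covN=\omega_1$.

If $\mathfrak d=\omega_1$, choose a type with $n_l>h(l)$ for each $h$ in an everywhere dominating family of size $\omega_1$. We obtain $\omega_1$ functions such that every $y\in\omega^\omega$ agrees infinitely often with one of them. By Bartoszy\'nski's characterization \cite[Section 2.4]{BJ}, the least size of such a family is $\nonM$.
\end{proof}

We will also use the following published results.
\begin{enumerate}[label=(R\arabic*)]
\item Let $\mathbb P$ be a proper countable support iteration of length $\omega_2$ of Borel partial orders $\mathbb Q_\alpha$, each equivalent to $\mathcal P(2)^+\times\mathbb Q_\alpha$. If $\mathbb P$ forces a Borel invariant to be at most $\omega_1$, then it forces the corresponding parametrized diamond \cite[Theorem 6.6]{MHD}.
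\item It is consistent that $CH$ and $\Diamond(\covN)$ hold while all Aronszajn trees are special \cite{MS}.
\item $\FCA$ implies that there is a Suslin tree \cite{LT}; see also \cite[Section 3.2]{C}.
\item $\clubsuit$ is consistent with $\covN>\omega_1$ \cite{Br}.
\item Adding a Cohen real preserves Martin's axiom for $\sigma$-centered forcings \cite{R}; see also \cite[Section 3.3]{BJ}.
\end{enumerate}

\begin{theorem}\label{sharpthm}
\leavevmode
\begin{enumerate}[label=$(\arabic*)$]
\item None of $\Diamond(\mathfrak d)$, $\Diamond(\nonN)$, $\Diamond(\covN)+CH$ and $\clubsuit$ implies $\FCA$.
\item Under $\clubsuit+\mathfrak d=\omega_1$, the axiom $\FCAp$ is equivalent to $\nonM=\omega_1$.
\item If $\mathbb P$ is as in \textup{(R1)} and forces $\nonM=\omega_1$, then it forces $\FCAp$. The converse holds when $\mathbb P$ forces $\mathfrak d=\omega_1$.
\item $\FCAp$ is consistent with $\nonM>\omega_1$. In particular, it implies neither $\NML$ nor $\Diamond(\nonM)$.
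\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$ Over a model of $CH$, the countable support iteration of random forcing of length $\omega_2$ forces $\mathfrak d=\nonN=\omega_1$ and $\covN=\omega_2$ \cite[Chapter 7]{BJ}. In that model $\Diamond(\mathfrak d)$ and $\Diamond(\nonN)$ hold by (R1), while $\FCA$ fails by Proposition \ref{necessary}. For $\Diamond(\covN)+CH$, use (R2) and (R3). For $\clubsuit$, use (R4) and Proposition \ref{necessary}.

$(2)$ and $(3)$ follow from Theorem \ref{A}, Proposition \ref{necessary}, (R1) and the equality $\cofM=\max(\mathfrak d,\nonM)$.

$(4)$ Add a Cohen real to a model of $MA+\neg CH$. Then $\FCAp$ holds by Theorem \ref{B}, and $\nonM>\omega_1$ by (R5). It remains to see that $\NML$ implies $\nonM=\omega_1$. Replace each entry $\omega\alpha+t$ of a sequence by $t$. Under this map, dense subsets of $\omega^{<\omega}$ have dense preimages in $\T$. So a non-meager ladder system is sent to a non-meager subset of $\omega^\omega$.
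\end{proof}

Every entry of Cicho\'n's diagram which is not above $\nonM$ is below one of $\mathfrak d$, $\nonN$ and $\covN$. By part $(1)$, $\nonM$ is therefore the least entry whose diamond implies $\FCAp$.

\section{Open problems}\label{problems}

Theorem \ref{C} is an exact criterion, but it still speaks about schemes. The principle $\NML$ does not mention them, but it is strictly stronger than $\FCAp$. We have not closed this gap.

\begin{problem}
Is $\FCAp$ equivalent to a guessing principle that does not mention schemes? Is it equivalent to $\NML$ under $CH$?
\end{problem}

The assumption $\mathfrak d=\omega_1$ in Theorem \ref{sharpthm} leaves two natural cases undecided.

\begin{problem}
Does $\clubsuit+\nonM=\omega_1$ imply $\FCA$?
\end{problem}

\begin{problem}
Does $\FCA$ hold in the Laver model, or in the Mathias model?
\end{problem}

\end{document}
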